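\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Notation}{Notation}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathrm H}
\newcommand{\calX}{\mathscr X}
\newcommand{\calC}{\mathscr C}
\newcommand{\calD}{\mathscr D}
\newcommand{\calK}{\mathscr K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
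\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\crr}{cr}

\begin{document}

\title[Nodal rational curves in arbitrary rank]{Nodal rational curves on lattice-polarised K3 surfaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For K3 lattices of every rank from one to twenty, we construct integral nodal rational curves in all sufficiently positive ample classes on the generic lattice-polarised K3 surface. In rank two we determine exactly which big and nef classes contain such a curve, and we show that the same criterion fails in rank ten. The main construction lifts long chains of smooth rational curves from a supersingular K3 surface.
\end{abstract}

\maketitle

\section{Introduction}

Chen \cite{chen} found an integral nodal rational curve in every multiple of the polarisation of a generic K3 surface of degree at least four. Chen, Gounelas and Liedtke \cite{CGL} studied the same question for generic $\Lambda$-polarised K3 surfaces. For $\Lambda$ of rank two, they obtained such a curve in every big and nef class if $\det\Lambda$ is even. If $\det\Lambda$ is odd they need a positivity hypothesis, satisfied for instance by sums of three ample classes. Their degenerations also reach certain lattices of rank at most seven. Our first result removes all restrictions on the lattice (Theorem \ref{thm:main} is more precise).

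\begin{thmA}
Let $\Lambda$ be a lattice of signature $(1,r-1)$ with $1\le r\le 20$, let $M$ be an irreducible component of the moduli space of $\Lambda$-polarised K3 surfaces, and let $H\in\Lambda$ be ample on its general member. For every sufficiently large $n$, the general member of $M$ has an integral nodal rational curve in $|nH|$. The same holds for all but finitely many classes in any closed subcone of the ample cone.

In particular, this applies to every complex K3 surface of Picard rank $20$.
\end{thmA}

In rank two we give the complete answer.

\begin{thmB}
Let $\Lambda$ be an even lattice of signature $(1,1)$ and let $L\in\Lambda$ be big and nef on the general $\Lambda$-polarised K3 surface $X$. Then $|L|$ contains an integral nodal rational curve, unless $\Lambda$ is the hyperbolic plane $U$ and $L=S+dA$ for the section $S$ and the fibre class $A$ of $X$.
\end{thmB}

In the excluded case $S$ is a fixed component of $|L|$. So in rank two every big and base point free class contains a nodal rational curve. One would like this for all lattices, but it is false.

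\begin{thmC}
Every K3 surface with Picard lattice $U\oplus D_4\oplus D_4$, of rank ten, has infinitely many big and base point free linear systems containing no integral rational curve.
\end{thmC}

When singularities are not controlled, much is known about rational curves on individual K3 surfaces; see \cite{BHT, LL, CGL2, baltes}. In particular \cite{CGL2} shows that there are always infinitely many. These results do not give nodality, which is the point here.

It is enough to prove Theorem A in Picard rank $20$. Such a surface has no moduli, but it specialises to a supersingular Kummer surface in characteristic $p$. There we represent the class by a long chain of smooth rational curves, which we lift to characteristic zero. Lifting rational curves from characteristic $p$ is due to Bogomolov--Hassett--Tschinkel \cite{BHT} and Li--Liedtke \cite{LL}, and chains passing repeatedly through one curve appear in \cite{BL, chen2}. The image of our chain is highly non-reduced and may have very bad singularities. The new step is to choose the gluing points at random. Moving one of them displaces the lifted curve by an amount that can be computed exactly, and as a result a tangency or triple point survives for only a tiny proportion of the choices.

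Two questions remain open. Our threshold in Theorem A is not effective, and we do not know whether every \emph{ample} and base point free class contains a nodal rational curve when $r\geq3$. Nor do we treat special members of $M$ of Picard rank less than $20$.

\begin{Notation}
K3 surfaces are complex unless another ground field is specified. Families are smooth proper morphisms of algebraic spaces. \emph{General} refers to a dense Zariski-open set, which may depend on the class in question. Root lattices are negative definite. We use standard facts on K3 surfaces from \cite{huy}.
\end{Notation}

\section{Lifting chains of rational curves}\label{sec:chains}

In this section we lift chains of rational curves over a discrete valuation ring and give a criterion for most of the lifts to be nodal.

Let $R$ be a complete DVR with uniformiser $\pi$, algebraically closed residue field, and fraction field $K$ of characteristic zero. Let $|\cdot|$ be the absolute value on $\overline K$. Fix a family of K3 surfaces $\calX\to\Spec R$ with special fibre $X_0$, and a generator $\Omega$ of $\omega_{X_0}$. We view $\Pic(\calX)$ as a subgroup of $\Pic(X_0)$.

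\begin{Definition}
A \emph{chain} is an unramified morphism $f:C\to X_0$, where $C=C_1\cup\dots\cup C_N$ is a nodal curve with $C_i\cong\PP^1$ whose nodes are $e_i=C_i\cap C_{i+1}$. Its \emph{partial sums} are the classes $\gamma_i=f_*(C_1+\dots+C_i)$ for $1\le i<N$. It is \emph{admissible} if $f_*C\in\Pic(\calX)$ and no $\gamma_i$ lies in $\Pic(\calX)$.
\end{Definition}

The first lemma is an instance of semiregularity; compare \cite{bloch, nishinou}.

\begin{Lemma}\label{lem:lift}
An admissible chain extends uniquely to an unramified morphism $\calC\to\calX$ from a flat proper curve over $R$. At $e_i$ the curve $\calC$ has an equation $uv=a_i$ with $a_i\ne0$. If $\gamma_i$ does not extend modulo $\pi^{\nu+1}$, then $|a_i|\ge|\pi|^\nu$.
\end{Lemma}

\begin{proof}
\'Etale locally $f$ is the embedding of a Cartier divisor, and its normal sheaf is $\omega_C$ by adjunction. Suppose $f$ has been lifted modulo $\pi^m$. The local liftings to the next order form a torsor under $\omega_C$. Uniqueness follows from $\HH^0(\omega_C)=0$, and the obstruction lies in $\HH^1(\omega_C)$.

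Multiplying the equations of the branches turns local liftings of $f$ into local liftings of the divisor $D=f_*C$, compatibly with the trace $f_*\omega_C\to\omega_D\cong\OO_D(D)$. Hence the composite
\[
\HH^1(\omega_C)\to\HH^1(\OO_D(D))\to\HH^2(\OO_{X_0})
\]
sends our obstruction to the obstruction to extending the line bundle. The latter vanishes, since $D\in\Pic(\calX)$ and extensions of line bundles are unique. The composite is Serre dual to $\HH^0(\OO_{X_0})\to\HH^0(\OO_C)$, so it is bijective. Thus $f$ lifts to all orders, and Grothendieck's existence theorem applies.

If $\pi^m$ divides $a_i$, then $\calC$ splits modulo $\pi^m$ into two flat curves. Pushing one of them forward extends $\gamma_i$ modulo $\pi^m$. This gives the remaining claims.
\end{proof}

The generic fibre of $\calC$ is therefore a smooth rational curve. A closed point $x\in C$ determines a \emph{branch} $B_x=\{g_x=0\}$, where $g_x\in\widehat\OO_{\calX,f(x)}\cong R[[u,v]]$. In suitable coordinates $g_x=v$ if $x$ is smooth on $C$, and $g_x=uv-a_i$ with $C_i=\{\pi=v=0\}$ if $x=e_i$. By points of $B_x$ we mean $\overline K$-points in the open unit bidisc. Vectors, covectors and power series are measured by the largest absolute value of a coefficient, written $\|\cdot\|$ for power series.

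Let $0\ne\phi\in\widehat\OO_{\calC,x}$ and let $\Gamma\ni x$ be a component of $C$. Divide $\phi$ by the power of $\pi$ having the same order along $\Gamma$, and restrict to $\Gamma$. The result is the \emph{leading term} of $\phi$ on $\Gamma$, and we write $o_\Gamma(x)$ for its order at $x$. Weierstrass preparation gives
\begin{equation}\label{eq:prep}
\phi=c\,u^n\prod_{l=1}^{\mu}(u-z_l)\cdot(\text{unit}),\qquad \mu=\sum_{\Gamma\ni x}o_\Gamma(x)\ \ge0 .
\end{equation}
Here the $z_l$ are the zeros of $\phi$ on $B_x$. We have $n=0$ if $x$ is smooth, and $n=-o_{C_{i+1}}(x)$ if $x=e_i$.

Let $f':C'\to X_0$ be another admissible chain, possibly equal to $f$, and identify components $\Gamma\subset C$ and $\Gamma'\subset C'$ over $X_0$. For $x\in\Gamma$, let $\phi$ be the restriction to $B_x$ of the equation of the corresponding branch of $\calC'$. These functions vanish identically for all $x\in\Gamma$ or for none. In the second case their leading terms form a rational section of the normal sheaf $\omega_{C'}|_{\Gamma'}$, so
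\begin{equation}\label{eq:degree}
\sum_{x\in\Gamma}o_\Gamma(x)=\deg\omega_{C'}|_{\Gamma'}=-2+\#\{\text{nodes of $C'$ on }\Gamma'\}.
\end{equation}

\subsection{Comparison of branches}

For the rest of this section we fix an integer $\nu\ge1$ and a finite set $\calD$ of smooth rational curves on $X_0$. All chains are admissible, have $N\ge2$ and $|a_i|\ge|\pi|^\nu$, and map each $C_i$ isomorphically to a member of $\calD$. The word \emph{bounded} and the symbols $O$, $\lesssim$, $\asymp$ refer to constants depending only on $\calX$, $\calD$ and $\nu$. For example, $|dg_x|\asymp1$ on $B_x$.

\begin{Lemma}\label{lem:bounded}
Let $x\ne y$ be points of $C$ with $f(x)=f(y)$. Then $\phi=g_x|_{B_y}$ is non-zero, and the integers $n,\mu$ in \eqref{eq:prep} are bounded. For fixed $i,j$, the sum of the $\mu$ over all such $(x,y)\in C_i\times C_j$ is bounded. In particular $\calC$ is birational to its image.
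\end{Lemma}

\begin{proof}
If the germs of $C$ at $x$ and $y$ have no common image component, the orders of $\phi$ are intersection multiplicities among curves of $\calD$. For fixed $i,j$ there are boundedly many such pairs.

Otherwise, extend the identification of the common components to a maximal isomorphism $\theta:T\to T'$ over $X_0$ between subchains of $C$. It is not the identity. If $\phi=0$, the two germs agree at every point of $T$, so $T=C$ and $\theta$ reverses $C$. It then either exchanges two adjacent components, or fixes the middle component pointwise while exchanging its two nodes. Both are impossible.

At most two nodes $e$ join $T$ to a component $\Gamma\not\subset T$. There $o_\Gamma(e)$ is an intersection multiplicity among curves of $\calD$, by maximality. So the order at $e$ on the side of $T$ is bounded below, by \eqref{eq:prep}. Adding \eqref{eq:degree} over all components of $T$ now bounds the total number of zeros. Adding it over the components on one side of a node of $T$ bounds the order on that side from above. The two orders at a node have non-negative sum, so all orders are bounded.
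\end{proof}

Along $C_1\cup\dots\cup C_s$ define an invertible ideal $I_s$ of $\OO_\calC$ by
\[
I_s=(a_i\cdots a_s)\ \text{ at smooth points of $C$ on $C_i$},\qquad I_s=(a_{i+1}\cdots a_s\,v)\ \text{ at }e_i .
\]

\begin{Lemma}\label{lem:sep}
Let $s>1$. Suppose that two chains $f,f'$ agree on $C_1\cup\dots\cup C_s$, and that $e_s\ne e'_s$ as points of $C_s$. Then $g'_x|_{B_x}$ generates $I_s$ for every $x\in C_1\cup\dots\cup C_s$, and $|a_i|=|a'_i|$ for $i\le s$. On $C_s$ the leading term, viewed as a rational $1$-form, has divisor $-e_s-e'_s$.
\end{Lemma}

\begin{proof}
The restrictions are non-zero because the germs at $e_s$ differ. The right side of \eqref{eq:degree} is $-1$ on $C_1$ and $0$ on $C_2,\dots,C_s$. Together with \eqref{eq:prep} this gives successively
\[
o_{C_1}(e_1)\le-1,\quad o_{C_2}(e_1)\ge1,\quad o_{C_2}(e_2)\le-1,\quad\dots,\quad o_{C_s}(e_s)\le-1 .
\]
At $e_s$ the branch of $\calC'$ reduces to $\{v=0\}$, so $o_{C_{s+1}}(e_s)=1$. Hence all these inequalities are equalities, and all other orders vanish.

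Thus the restriction is a unit times $v$ at $e_s$, and a unit times a constant multiple of $v$ at each earlier node. Since $v=a_i/u$ along $C_i$, descending induction determines the constants. The order of contact of the two lifts along $C_i$ is symmetric in $f$ and $f'$, which gives $|a_i|=|a_i'|$. On $C_s$ the leading term is a section of $\omega_{C_s}(e_{s-1}+e'_s)$ with divisor $e_{s-1}-e_s$, which is the last claim.
\end{proof}

In particular, for $x\in C_i$ we can choose equations with $g'_x\equiv g_x$ modulo $a_{i+1}\cdots a_s$. For $P\in B_x$ let $\sigma(P)$ be the absolute value at $P$ of a generator of $I_s$, and put
\[
\lambda(P)=\sigma(P)/|dg_x(P)| .
\]
Both equal $|a_i\cdots a_s|$ if $x$ is a smooth point on $C_i$. If $x=e_i$, then $|dg_x|=\max(|u|,|v|)$, so both lie in the interval $(|a_i\cdots a_s|,|a_{i+1}\cdots a_s|]$. Distinct points of $C$ with the same image never lie on a common component. Therefore, for $j<i\le s$ and distinct $y\in C_j$, $x\in C_i$ with $f(x)=f(y)$,
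\begin{equation}\label{eq:mono}
\sigma(P')<\sigma(P)\quad\text{and}\quad\lambda(P')<\lambda(P)\qquad\text{for }P'\in B_y,\ P\in B_x .
\end{equation}

These inequalities will suffice to destroy tangencies. For triple points we need second order information, which comes from the cross-ratio
\[
\crr(t_0,t_1,t_2,t_3)=\frac{(t_2-t_0)(t_3-t_1)}{(t_1-t_0)(t_3-t_2)} .
\]

\begin{Lemma}\label{lem:cross}
Let $f=f^0,f^1,f^2$ agree on $C_1\cup\dots\cup C_s$ and have three distinct nodes $e^n_s$. Let $f^3$ agree with them on $C_1\cup\dots\cup C_{s-1}$, with $e^3_{s-1}\ne e_{s-1}$. Then there are constants $r_0=0$, $r_1=1$, $r_2$, $r_3$, $\chi_0$ in $K$, with $|r_n-r_{n'}|\asymp1$ for $n\ne n'$, having the following property.

Let $x\in C_i$, where $s-i$ exceeds a suitable bounded constant, and put $\delta=|a_i\cdots a_s|$. Then the four branches at $x$ have equations $g_x+\rho_n\kappa$, where $\kappa,\rho_n\in R[[u,v]][1/\pi]$ satisfy
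\[
\rho_0=0,\qquad\rho_1=1,\qquad\|\kappa\|\lesssim\delta,\qquad\|\rho_n-r_n\|\lesssim\delta .
\]
For every $P\in B_x$ we have
\begin{equation}\label{eq:cross}
\bigl|\crr(\rho_0(P),\dots,\rho_3(P))-\chi_0\bigr|\le\sigma(P)/|a_s|,
\end{equation}
with equality unless $x$ is a smooth point of $C$ on $C_1$.
\end{Lemma}

\begin{proof}
We begin with two remarks. Let $V$ be $C_1\cup\dots\cup C_t$ minus a finite subset of $C_t\setminus\{e_{t-1}\}$ containing $e_t$, and let $\widehat V$ be the corresponding open part of the formal completion of $\calC$.

First, suppose an invertible ideal $J$ on $\widehat V$ has non-negative degree on $C_1,\dots,C_{t-1}$. Since $V\cap C_t$ is affine, $\HH^1(V,J|_V)=0$, and hence $\HH^1(\widehat V,J)=0$. So sections of $\OO/J$ lift to functions on $\widehat V$. This applies to constant multiples of $I_s$ for $s\ge t$, whose degrees are $1,0,\dots,0$.

Second, contracting all components except $C_t$ gives $\PP^1_R$. Choose a coordinate $z$ on it that vanishes on a section of $\calC$ through a smooth point of $C$ on $C_1$. Along $C_1\cup\dots\cup C_{t-1}$, every function on $\widehat V$ is a power series in $R[[z]]$. The count in the proof of Lemma \ref{lem:sep} shows that $z\in I_{t-1}$, and that $z$ generates $I_{t-1}$ away from the smooth points on $C_1$.

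\emph{The cross-ratio.} Take $t=s$ and remove $e_s^0,e_s^1,e_s^2$. Let $g^n$ be local equations of the four lifts. Put $\tilde g^3=a_sg^3$ along $C_1\cup\dots\cup C_{s-1}$, and $\tilde g^3=a_s$ on the rest of $V$; this is well defined up to units. Apply Lemma \ref{lem:sep} to all pairs of chains. It shows that any two of $g^0,g^1,g^2,\tilde g^3$ generate the same ideal $\mathcal J$ in the ambient threefold, namely the ideal of the subscheme $Z\subset\widehat V$ defined by $I_s$. They therefore span four pairwise complementary line subbundles of the rank two bundle $\mathcal J/\mathcal J^2$ on $Z$. Their cross-ratio is independent of all choices, so it is a global section $\chi$ of $\OO_Z$.

On $C_s$, the function $\chi$ is the quotient of the leading terms of $g^2$ and $g^1$. By Lemma \ref{lem:sep} it has divisor $e^1_s-e^2_s$. It thus has degree one, and is unramified at $e_{s-1}$. By the two remarks, $\chi$ lifts to a series $\chi_0+\chi_1z+\cdots$ with $\chi_1\in R^\times$. Consequently, for $P\in B_x$,
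\begin{equation}\label{eq:chi}
|\chi(P)-\chi_0|=|z(P)|\le\sigma(P)/|a_s|,
\end{equation}
with equality unless $x$ is a smooth point on $C_1$. Changing the lift alters $\chi(P)$ by at most $\sigma(P)$, which affects neither the bound nor the case of equality.

\emph{The ratios.} Now take $t=s-2\nu$ and remove $e_t$. Near a point of $C_j\setminus\{e_{j-1}\}$, normalise the $g^n$ to be congruent to $g^0$ modulo $b_j=a_{j+1}\cdots a_{s-1}$. This determines the units $g^2/g^1$ and $a_sg^3/g^1$ on $\calC$ modulo $b_j$. At such a point $b_j$ lies in the ideal $J=\pi^{-2\nu}I_s$. So these units define global sections of $\OO/J$. By the two remarks, each differs near $x$ from a fixed constant by $O(\delta)$. Call the constants $r_2$ and $a_sr_3$.

Near $x$, write $g^n=g^0+h_n$ with $\|h_n\|\lesssim\delta$, and put $\kappa=h_1$. For $n=2,3$ we have just shown that
\[
h_n=\rho'_n\kappa+\beta_ng^0,\qquad\|\rho'_n-r_n\|\lesssim\delta,
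\]
and then $\|\beta_n\|\lesssim\delta$. Dividing $g^n$ by $1+\beta_n$ gives the required equations, with $\rho_n=\rho_n'/(1+\beta_n)$. Since the four subbundles are pairwise complementary, $\rho_2$, $\rho_2-1$ and $a_s\rho_3$ are units. Hence $|r_n-r_{n'}|\asymp1$. Finally $\crr(\rho_0,\dots,\rho_3)$ represents $\chi$, so \eqref{eq:cross} follows from \eqref{eq:chi}.
\end{proof}

\subsection{Most lifts are nodal}

\begin{Theorem}\label{thm:chain}
Given $\calX$, $\calD$ and $\nu$, the following holds for all sufficiently large $N$. Let $D_1,\dots,D_N\in\calD$, and for $1\le i<N$ let $Q_i$ be a non-empty set of points at which $D_i$ and $D_{i+1}$ meet transversely. Assume that
\begin{enumerate}
\item $Q_i\cap Q_{i+1}=\emptyset$ for all $i$, and $\#Q_i=3$ whenever $\sqrt N\le i\le N-\sqrt N$;
\item $L=D_1+\dots+D_N$ lies in $\Pic(\calX)$, and no $D_1+\dots+D_i$ with $i<N$ extends modulo $\pi^{\nu+1}$.
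\end{enumerate}
For each word $w=(q_i)\in\prod Q_i$, glue $D_i$ to $D_{i+1}$ at $q_i$ to obtain a chain. Then, for at least half of the words, the lift of this chain has as its image an integral nodal rational curve in $|L|$ on $\calX_{\overline K}$.
\end{Theorem}

\begin{proof}
Put $m=\lfloor\sqrt N\rfloor$ and $\eps=|\pi|^{2\nu m}$. A \emph{crossing of type $\{i,j\}$} is a point $P\in B_x\cap B_y$, where $x\in C_i$ and $y\in C_j$ are distinct and have the same image. Its \emph{angle} is $|dg_x\wedge dg_y|(P)$. By Lemma \ref{lem:bounded}, the image is nodal if all angles are non-zero and no point lies on three branches. It suffices to show that each of the following happens for a proportion $O(N^{-4})$ of the words:
\begin{enumerate}
\item[(a)] there is a crossing of a given type $\{i,j\}$ with angle at most $\eps$;
\item[(b)] there is a point on three branches, belonging to three given components, whose three angles all exceed $\eps$.
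\end{enumerate}

In either case, some interval of $\{1,\dots,N\}$ of length at least $N/5$ contains none of the given indices. After reversing the chain if necessary, we may assume that it directly follows one of them, which we call $i$. The given indices that are at most $i$ are \emph{near}; the others are \emph{far}.

We will choose a window $W\subset[i+m,\,i+21\nu m)$ of $m$ consecutive positions. We fix all letters outside $W$ and estimate the proportion within the resulting family of $3^m$ words. If two words of the family first differ at position $s$, put $\delta=|a_i\cdots a_s|$. Apply Lemma \ref{lem:sep} from both ends of the chain. It shows that the equations of their branches differ by $O(\delta)$ on near components, and by at most $|\pi|^{N/6}\le\delta^3$ on far ones.

\medskip
\emph{Case} (a). Take $W=[i+m,i+2m)$, so that $\eps\le\delta\le|\pi|^m$. Fix a word $w$ of the family, with branches $B_x=\{g_x=0\}$. Let $w'\ne w$ be a word of the family having a crossing $P$ as in (a), at $x\in C_i$ and $y\in C_j$. We claim that there are only boundedly many possibilities for the first position $s$ at which $w'$ differs from $w$.

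Lemma \ref{lem:sep} gives $|g_x(P)|\asymp\delta$. By Hensel's lemma there is $P'\in B_y$ with
\[
|P'-P|=\frac{|g_y(P)|}{|dg_y(P)|}<\frac{|g_x(P)|}{|dg_x(P)|}.
\]
The inequality is \eqref{eq:mono} for $w'$ if $j$ is near, and follows from $|g_y(P)|\le\delta^3$ if $j$ is far. Thus $|g_x(P')|=|g_x(P)|\asymp\delta$. Also $|dg_x\wedge dg_y|(P')\lesssim\delta$, because $\eps\le\delta$.

Put $\phi=g_x|_{B_y}$ and $u=u(P')$. We obtain $|\phi(u)|\asymp\delta$ and $|\phi'(u)/\phi(u)|\lesssim1$. By \eqref{eq:prep} and Lemma \ref{lem:bounded},
\begin{equation}\label{eq:logder}
\delta\asymp|c|\prod_{l=1}^\mu|u-z_l|,\qquad\Bigl|\sum_{l=1}^\mu\frac1{u-z_l}\Bigr|\lesssim1 .
\end{equation}

Suppose $\mu>0$. Let $z_1$ be a zero nearest to $u$, and put $d=|u-z_1|$ and $\vartheta=\min(|1|,\dots,|\mu|)\asymp1$. Assume that no $|z_1-z_l|$ lies in $[\vartheta d,d/\vartheta]$, and let $\mu_0$ count the $l$ with $|z_1-z_l|<\vartheta d$. Then the sum in \eqref{eq:logder} equals $\mu_0/(u-z_1)$ up to an error smaller than $\vartheta/d$. This forces $d\asymp1$. So in all cases $d$ is comparable to $1$ or to some $|z_1-z_l|$. Since $|u-z_l|=\max(d,|z_1-z_l|)$, the number $\delta$ is comparable to one of boundedly many numbers determined by $\phi$.

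By Lemma \ref{lem:bounded}, all but boundedly many pairs $(x,y)$ consist of smooth points and have $\mu=0$, with $D_i=D_j$. For these pairs $|c|$ has one common value. Finally, $\delta$ decreases by at least a factor $|\pi|$ whenever $s$ increases by one. This proves the claim.

Arrange the words satisfying (a) in the ternary tree of prefixes. By the claim, each of their paths contains boundedly many branching vertices. So there are boundedly many such words, and their proportion is $O(3^{-m})$.

\medskip
\emph{Case} (b). Let the given indices be $i_1<i_2<i_3$. Take $W=[i+20\nu m,\,i+20\nu m+m)$, so that $\delta\le\eps^{10}$. Fix one word of the family. It has boundedly many crossings of type $\{i_1,i_2\}$. By Hensel's lemma, the triple point of any word satisfying (b) lies within $O(\eps^9)$ of one of them. This divides those words into boundedly many classes. Within a class the triple points are $O(\eps^9)$ apart, and so come from the same points $x_k\in C_{i_k}$.

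We claim that no class contains four words $w^0,\dots,w^3$ related as in Lemma \ref{lem:cross}. Suppose one does. Move the triple point of $w^0$ to the origin, and let $\xi_n$ be that of $w^n$. For near $i_k$, the branch of $w^n$ at $x_k$ has an equation $g_k+\rho_{k,n}\kappa_k$ as in that lemma. For far $i_k$ it has an equation $g_k+O(\delta^3)$, and we put $\kappa_k=0$ and $\rho_{k,n}=r_n$.

Let $\ell_k$ and $\psi_k$ be the linear and quadratic parts of $g_k$. Any two of the $\ell_k$ have determinant larger than $\eps$. As $|\xi_n|\lesssim\eps^9$, the equations for $\xi_n$ give $|\xi_n|\lesssim\delta/\eps$. Taylor expansion then yields
\begin{equation}\label{eq:taylor}
\ell_k(\xi_n)+\psi_k(\xi_n)+\rho_{k,n}(0)\kappa_k(0)+r_n\,d\kappa_k(\xi_n)=O(\delta^3/\eps^3),
\end{equation}
where $d\kappa_k$ is taken at the origin. In particular $\ell_k(\xi_n)+r_n\kappa_k(0)=O(\delta^2/\eps^2)$, and therefore
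\[
\xi_n=r_n\xi_1+O(\delta^2/\eps^3).
\]

Let $\alpha_1=\det(\ell_2,\ell_3)$, and define $\alpha_2,\alpha_3$ cyclically. Then $\sum\alpha_k\ell_k=0$ and $\eps<|\alpha_k|\le1$. Put $b_k=\alpha_k\kappa_k(0)$. Multiplying \eqref{eq:taylor} by $\alpha_k$ and summing gives
\begin{equation}\label{eq:four}
\sum_kb_k\,\rho_{k,n}(0)+r_n^2\,\omega=O(\delta^3/\eps^4)\qquad(0\le n\le3),
\end{equation}
for some $\omega=O(\delta^2/\eps^2)$ independent of $n$. The case $n=1$ reads
\begin{equation}\label{eq:first}
\sum_kb_k=O(\delta^2/\eps^2).
\end{equation}

The differential of $\crr$ at $r=(r_n)$ has bounded coefficients. By M\"obius invariance it annihilates the vectors $(r_n)$ and $(r_n^2)$. Put $\zeta_k=\crr(\rho_{k,0}(0),\dots,\rho_{k,3}(0))$. Applying the differential to \eqref{eq:four} gives $\sum b_k(\zeta_k-\crr(r))=O(\delta^3/\eps^4)$. By \eqref{eq:cross} we have $\crr(r)-\chi_0=O(\delta)$. Using \eqref{eq:first}, we conclude that
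\begin{equation}\label{eq:second}
\sum_kb_k(\zeta_k-\chi_0)=O(\delta^3/\eps^4).
\end{equation}

Let $i=i_h$. Then $|b_h|\gtrsim\eps\delta$, so \eqref{eq:first} implies that $\max|b_k|$ is attained at least twice. In particular $h\ge2$.

The maximum is attained at $k=h$. Otherwise $h=3$ and $|b_1|=|b_2|>|b_3|$. Now $|b_k|=|\alpha_k\ell_k|\,\lambda_k$, where $\lambda_k$ is the value of $\lambda$ at the triple point on the $k$-th branch, and $\lambda_1<\lambda_2<\lambda_3$ by \eqref{eq:mono}. We would get $|\alpha_1\ell_1|>|\alpha_2\ell_2|>|\alpha_3\ell_3|$, contradicting $\sum\alpha_k\ell_k=0$.

By \eqref{eq:cross} and \eqref{eq:mono}, the term $k=h$ of \eqref{eq:second} is therefore strictly the largest, and its size is $\gtrsim\eps\delta^2$. This is impossible for large $N$, since $\delta\le\eps^{10}$. The claim follows.

Consider the tree of prefixes of one class. By the claim, if a vertex has two or more children, then none of them has three children. So every vertex has at most six of its nine possible grandchildren. The proportion of words satisfying (b) is thus $O((2/3)^{m/2})$.
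\end{proof}

\section{Nodal rational curves on generic K3 surfaces}

We now apply Section \ref{sec:chains} to prove the results of the introduction. The first is the following form of Theorem A.

\begin{Theorem}\label{thm:main}
Let $M$ be an irreducible component of the moduli space of $\Lambda$-polarised K3 surfaces, where $\Lambda$ has any rank. Let $\calK\subset\Lambda\otimes\mathbb R$ be a closed cone whose non-zero elements are ample on the very general member of $M$. There are constants $c>1$ and $n_0$ such that, for every $L\in\Lambda\cap\calK$ with $L^2\ge n_0$, the general member of $M$ has at least $c^{\sqrt{L^2}}$ integral nodal rational curves in $|L|$.
\end{Theorem}

\begin{Remark}
The nodes of a nodal curve on a K3 surface can be smoothed independently. So in Theorems A and B the system $|L|$ contains integral nodal curves of every geometric genus from $0$ to $L^2/2+1$.
\end{Remark}

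\subsection{The proof of Theorem \ref{thm:main}}

The argument has three steps.
\begin{enumerate}
\item We construct enough chains on a supersingular Kummer surface.
\item We lift them to a given surface of Picard rank $20$.
\item We deform the resulting nodal curves along $M$.
\end{enumerate}

Let $E$ be a supersingular elliptic curve over $\overline\FF_p$ with $p\ge23$, and let $Y$ be the Kummer surface of $E\times E$. We use the following results.
\begin{itemize}
\item The lattice $\Pic(Y)$ has rank $22$ and discriminant group $(\ZZ/p)^2$, and $Y$ is the only K3 surface over $\overline\FF_p$ with these properties \cite[Corollary 7.14]{ogus}.
\item The group $\Aut(Y)$ is finitely generated and acts on the nef cone with a rational polyhedral fundamental domain \cite[Theorem 6.1]{LM}.
\item A K3 surface of Picard rank $20$ is defined over a number field. For all but finitely many $p$ modulo which the discriminant of its Picard lattice is a non-square, its reductions above $p$ are geometrically isomorphic to $Y$ \cite[Proposition 1.0.1 and Theorem 1]{shimada}.
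\end{itemize}

\begin{Lemma}\label{lem:orbit}
Let $G\subset\Aut(Y)$ have finite index and let $h$ be a class in the positive cone. The closed convex cone spanned by $Gh$ contains the nef cone.
\end{Lemma}

\begin{proof}
A root lattice of rank at most $21$ has discriminant prime to $p$. Suppose an extremal ray of the nef cone has positive square. It is then orthogonal to a root lattice of rank $21$. This lattice splits off from $\Pic(Y)\otimes\ZZ_p$, making the discriminant group cyclic, a contradiction. So all extremal rays are isotropic.

The nef cone is the closed convex hull of the $G$-orbits of finitely many integral nef classes $h_j$. Each extremal ray is therefore a limit of rays in one orbit $Gh_j$. If $h_j^2>0$, then $h_j$ and $h$ are at finite hyperbolic distance, so their orbits have the same isotropic limits.

It remains to show that a primitive nef isotropic class $A$ spans a limit of rays in $Gh$. If $A/p$ were in the dual lattice, adjoining it would give an even unimodular lattice of signature $(1,21)$, and none exists. Hence some class has degree one on $A$, and the elliptic fibration $|A|$ has a section. Write $\Pic(Y)=U\oplus\Pi$ accordingly. Since $\Pi$ has discriminant $p^2$, its roots do not span a sublattice of finite index. So there is a section of infinite order. A power $g\in G$ of the translation by this section is parabolic, and the rays of $g^nh$ converge to that of $A$.
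\end{proof}

Consider the curves $\{\alpha x+\beta y=\tau\}\subset E\times E$, where $\tau\in E[2]$, and either $\alpha,\beta$ are coprime integers or $\alpha\in\operatorname{End}(E)$ and $\beta=1$. Their images in $Y$ are smooth rational curves, which we call \emph{linear}. The linear curves and the sixteen exceptional curves generate $\Pic(Y)$. Indeed, they include all sections and all fibre components of the fibration induced by the first projection.

Call two curves \emph{adjacent} if they meet transversely in at least six points. Any four linear curves are adjacent to a common linear curve. To see this, take the image of $x\mapsto(kx,lx)$ with $k,l$ coprime. Its intersection with $\{\alpha x+\beta y=\tau\}$ is given by $(k\alpha+l\beta)x=\tau$. The endomorphism $k\alpha+l\beta$ is separable unless $(k:l)$ is one particular point of $\PP^1(\FF_p)$. Its degree is a non-zero positive semi-definite quadratic form in $(k,l)$. We can therefore make all four endomorphisms separable of degree at least $16$, which suffices.

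Fix adjacent linear curves $V,V'$ and two disjoint sets $Q,Q'$, each consisting of three transverse points of $V\cap V'$.

\begin{Definition}
A \emph{loop} is a sequence $V=D_1,D_2,\dots,D_n=V'$ of smooth rational curves, together with non-empty sets $Q_i$ of transverse points of $D_i\cap D_{i+1}$. We require consecutive terms of $Q,Q_1,\dots,Q_{n-1},Q$ to be disjoint. The \emph{class} of the loop is $\sum D_i$. The loop is \emph{rich} if every $Q_i$ has three elements.
\end{Definition}

Loops can be concatenated, using $Q$ at the junction. This adds their classes and preserves richness.

\begin{Lemma}\label{lem:loops}
Every ample class on $Y$ has a positive multiple that is the class of a rich loop. If $H$ is ample and $\beta\in\Pic(Y)$, then $\beta+nH$ is the class of a loop for some $n$.
\end{Lemma}

\begin{proof}
As $\Aut(Y)$ is finitely generated, all its elements are defined over one finite field. Hence the subgroup $G$ fixing the points of $Q\cup Q'$ and their tangent spaces has finite index. For $g\in G$, the sequence
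\[
V,\ gV',\ gV,\ gV',\ gV,\ \dots,\ gV',\ gV,\ V'
\]
with the sets $Q',Q,Q',\dots,Q'$ is a rich loop. Its class is $h+n\,g(h)$, where $h=V+V'$ has positive square and $n$ is arbitrary. By Lemma \ref{lem:orbit}, the closure of the convex cone spanned by rich loops contains the nef cone. So that convex cone itself contains the ample cone, which proves the first claim.

Next we show that classes of loops generate $\Pic(Y)$ as a group. Let $D$ be linear. Choose a linear curve $T$ adjacent to $V$ and $D$, and then a linear curve $T'$ adjacent to $T$, $D$ and $V'$. With suitable one-point sets, $V,T,D,T',V'$ and $V,T,T',V'$ are loops. Their classes differ by $D$, so the group contains all linear curves.

An exceptional curve $Z$ meets a horizontal linear curve $D$ and a vertical one $D'$ transversely at distinct points. If $T$ is linear and adjacent to $V,V',D,D'$, then $V,T,D,Z,D',T,V'$ is a loop. So the group also contains $Z$.

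Now write $\beta=\beta_1-\beta_2$ with $\beta_1,\beta_2$ classes of loops. Choose $l$ with $lH-\beta_2$ ample, and $k\ge1$ such that $k(lH-\beta_2)$ is the class of a loop. Then
\[
\beta+klH=\beta_1+(k-1)\beta_2+k(lH-\beta_2)
\]
is the class of a loop.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in rank $20$]
Let $X$ have Picard lattice $\Lambda$ of rank $20$. Choose ample classes $H_1,\dots,H_t$ spanning a cone whose interior contains $\calK\setminus\{0\}$. Choose a number field over which $X$ and $\Lambda$ are defined, and a large prime at which the reduction is $Y$ and the $H_j$ remain ample. Completing the maximal unramified extension gives a family $\calX\to\Spec R$ with $X_0=Y$ and $\Pic(\calX)=\Lambda$.

By Lemma \ref{lem:loops}, we may replace the $H_j$ by multiples and assume that $H_j$ is the class of a rich loop $W_j$. By the same lemma there are loops $W'_1,\dots,W'_l$ whose classes lie in $\Lambda$ and represent all elements of the finite group $\Lambda/\sum\ZZ H_j$. Let $\Phi\subset\Pic(Y)/\Lambda$ be the finite set consisting of $0$ and the partial sums of all the $W_j$ and $W'_k$.

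Since $\Pic(Y)/\Lambda$ is infinite, it contains an element $\gamma\notin-\Phi$. Take loops $W^+$ and $W^-$ whose classes are $\gamma$ and $-\gamma$ modulo $\Lambda$. In the concatenation $W^+W^-$, consider the partial sums modulo $\Lambda$, including the empty and the full one. Keep only the curves between the last zero before the junction and the first zero after it. This leaves a final segment $W_0^+$ of $W^+$ and an initial segment $W_0^-$ of $W^-$. The class $\beta$ of $W_0^+W_0^-$ lies in $\Lambda$. None of its proper partial sums does, and the one at the junction is still $\gamma$ modulo $\Lambda$.

Let $L\in\Lambda\cap\calK$ have large square, and choose $k$ with $L-\beta-[W'_k]\in\sum\ZZ H_j$. By the choice of the $H_j$, this class is a real combination of them with coefficients of order $\sqrt{L^2}$, all positive. Rounding the coefficients down leaves one of finitely many elements of $\sum\ZZ H_j$. Therefore
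\[
L=\beta+[W'_k]+\sum n_jH_j
\]
with positive integers $n_j$ of order $\sqrt{L^2}$. Consider the sequence of curves
\[
W_0^+\;W'_k\;W_1^{n_1}\cdots W_t^{n_t}\;W_0^- .
\]
It has class $L$, its length $N$ is of order $\sqrt{L^2}$, and its curves belong to a finite set independent of $L$. The sets $Q_i$ have three elements, except within a fixed distance of the two ends.

Modulo $\Lambda$, its proper partial sums are those of $W_0^+W_0^-$ or lie in $\gamma+\Phi$. They thus belong to a fixed finite set of non-zero elements. A class extending to all orders lies in $\Pic(\calX)$. So there is a $\nu$, independent of $L$, such that none of them extends modulo $\pi^{\nu+1}$.

By Theorem \ref{thm:chain}, half of at least $3^{N-2\sqrt N-1}$ words give integral nodal rational curves in $|L|$ on $X_{\overline K}$. By uniqueness of stable limits, such a curve determines its word up to reversal. Finally, the number of these curves in $|L|$ is the same over every algebraically closed extension of the number field, and in particular over $\CC$.
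\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in general]
Enclose $\calK$ in a cone spanned by finitely many ample classes of $\Lambda$. These are ample on a dense open subset of $M$, which contains a surface $X$ of Picard rank $20$, as such surfaces are dense. Apply the previous case to $X$ and $\calK$.

A nodal rational curve in $|L|$ deforms to a nodal rational curve on every small deformation of $X$ preserving $L$. So the constructible subset of $M$ on which $|L|$ has the asserted number of curves contains an analytic neighbourhood of $X$. It therefore contains a dense Zariski-open set.
\end{proof}

\subsection{Lattices of rank two}

Let $\Sigma=U\oplus A_1^{\oplus3}$. It is generated by the fibre class $A$, the section $S$, and the components $E_1,E_2,E_3$ missing $S$ of three fibres of type $I_2$. We use the following results of \cite{CGL}, for $\Lambda$ of rank two and $L$ big and nef.
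\begin{itemize}
\item Theorem B holds if $\det\Lambda$ is even (Theorem 3.1 there).
\item If $\det\Lambda$ is odd, there is a primitive embedding $\Lambda\subset\Sigma$ such that $L$ is big and nef on the general $\Sigma$-polarised surface (Lemmas 3.6 and 3.8).
\item A nef class in $\Sigma$ has the form $dA+kS-\sum k_iE_i$ with $d\ge2k\ge4k_i\ge0$ (Remark 3.7). If $k\ge3$ and the class is big, it contains an integral nodal rational curve on the general $\Sigma$-polarised surface (Theorem 3.15).
\end{itemize}
Nodal rational curves deform with their class and $M_\Lambda$ is irreducible, so one $\Lambda$-polarised surface with such a curve is enough. It remains to treat $k=LA\in\{1,2\}$. If $k=1$, then $L=S+dA$ with $d\ge2$. If moreover $A\in\Lambda$, then $\Lambda=\langle A,S\rangle$, which is the excluded case. Theorem B thus follows from the next two propositions.

In both we work over $R=\CC[[t]]$. A class outside a primitive sublattice of $\Pic(X_0)$ does not extend to first order in a general deformation preserving that sublattice.

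\begin{Proposition}
Let $\Lambda\subset\Sigma$ be primitive with $L=S+dA\in\Lambda$, $d\ge2$ and $A\notin\Lambda$. Then some $\Lambda$-polarised surface has an integral nodal rational curve in $|L|$.
\end{Proposition}

\begin{proof}
Let $X_0$ be a general $\Sigma$-polarised surface and $F$ an irreducible nodal fibre. On the normalisation of $F$ choose a coordinate $z$ such that $0,\infty$ lie over the node and $1$ lies over $F\cap S$. Take copies $F_1,\dots,F_d$ of this normalisation. Glue $S$ to $1\in F_1$, and $\infty\in F_j$ to $0\in F_{j+1}$. The partial sums $L-jA$ of this chain are not in $\Lambda$. So, in a general deformation preserving $\Lambda$, it lifts with every $a_i$ of order one in $t$.

Restrict the equation of the lift along $F_j$ to the lift along $F_l$, divide by $t$ and put $t=0$. This gives a rational $1$-form $\eta_{jl}$, the first order difference of the two sheets. Near a node a sheet is the graph $v=a_i/u$. The node therefore contributes a simple pole with non-zero residue, and the residues on its two components are opposite because $\Omega$ is alternating. There are no other poles.

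Let $\varrho_j$ be the residue contributed on $F_j$ by the node preceding it, and put $\varrho_{d+1}=0$. By the residue theorem $\varrho_j-\varrho_{j+1}$ is independent of $j$, so $\varrho_j=(d+1-j)\varrho_d$. Hence, for $2\le j\le d$,
\[
\eta_{1j}=\pm\varrho_d\Bigl(\frac d{z-1}-\frac{d+1-j}{z}\Bigr)dz .
\]
This form vanishes at $z=-(d+1-j)/(j-1)$. These $d-1$ points are distinct and different from $0,1,\infty$, and each gives an intersection of two branches on the generic fibre. One more comes from the transverse branches at $0\in F_1$ and $\infty\in F_d$.

The lift is birational to its image, since $S$ occurs once. The image is thus a rational curve of arithmetic genus $d$ with $d$ distinct singular points, each having at least two branches. It is nodal.
\end{proof}

\begin{Proposition}
Let $L=dA+2S-\sum_{i\in I}E_i$ with $d\ge4$ and $I\subset\{1,2,3\}$. Then some $\Sigma$-polarised surface has an integral nodal rational curve in $|L|$.
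\end{Proposition}

\begin{proof}
We construct $X_0$ as the minimal resolution of
\[
y^2=x^3+\alpha(\tau)x^2+\beta(\tau)x+b(\tau)^2,
\]
with $\alpha,\beta,b$ of degrees $4,8,6$. Let $B$ be the trisection $y=0$. Choose $b$ with simple zeros, and distinct points $\tau_0,\dots,\tau_3$ such that $b(\tau_i)=0$ exactly when $i\in I$.

Prescribe $\alpha(\tau_i)$ and $\beta(\tau_i)$ so that the cubic has a double but not a triple root, located at $x=0$ if $i\in I$. Fix $\alpha$ with these values. For $i=1,2,3$, prescribe $\beta'(\tau_i)$ so that $B$ is singular at the double root, taking $\beta'(\tau_i)=0$ if $i\in I$. We may still add to $\beta$ the product of $(\tau-\tau_0)\prod_{i=1}^3(\tau-\tau_i)^2$ with a linear polynomial. For a general choice, $\beta$ is non-zero at the remaining zeros of $b$. By Bertini's theorem, $B$ then has three ordinary nodes and is otherwise smooth.

So $X_0$ is a K3 surface with exactly three reducible fibres, all of type $I_2$, and with an irreducible nodal fibre $F$ over $\tau_0$. The lattice $\Sigma$ is primitive in $\Pic(X_0)$, as it has no proper even overlattice. The sections $T,\overline T=(0,\pm b)$ are not in $\Sigma$, and the divisor of $x$ gives
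\[
T+\overline T=4A+2S-\sum_{i\in I}E_i .
\]

Form the chain $T,F_1,\dots,F_{d-4},\overline T$, gluing consecutive copies of the normalisation of $F$ over its node as before. If $d=4$, glue $T$ to $\overline T$ over a zero of $b$ at which $\beta\ne0$. The chain has class $L$ and its partial sums $T+jA$ are not in $\Sigma$. In a general deformation preserving $\Sigma$, it lifts to a regular surface $\calC$. The lift is birational to its image, since $T$ occurs once.

The involution $\iota:y\mapsto-y$ acts as $1$ on $\Sigma$ and as $-1$ on $\Sigma^\perp$, so it extends over the deformation. Its fixed curve on $X_0$ is the smooth curve $S\sqcup B$. This is transverse to $T$, to $\overline T$ and to every branch of $F$. The pullback of the fixed locus to $\calC$ is therefore regular. At smooth points of the chain this follows from transversality, and at a node its equation has non-zero linear part in $u,v$. Hence the generic fibre of $\calC$ meets the fixed curve transversely.

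On the generic elliptic fibre $L$ restricts to twice the origin. So the image curve is the preimage of a section of the ruled quotient by $\iota$, and is locally of the form $y^2=\psi(\tau)$. As each of its branches is transverse to $y=0$, the zeros of $\psi$ have order at most two. The curve is nodal.
\end{proof}

\subsection{Classes without rational curves}

\begin{proof}[Proof of Theorem C]
The surface has an elliptic fibration with fibre class $A$, a section $S$, and two fibres of type $I_0^*$. Let $G,G'$ be their components of multiplicity two, and $\Theta,\Theta'$ the components meeting $S$. For odd $e\ge3$ put
\[
L=2S+\Theta+\Theta'+eA .
\]
Then
\[
LA=2,\qquad L\Theta=L\Theta'=0,\qquad LS=e-2,\qquad LG=LG'=1 .
\]
So $L$ is nef, with $L^2=4e-4$. If it had base points, then $L=S'+gA'$ with $S'$ a smooth rational curve, $A'$ an elliptic pencil, $LA'=1$ and $g=2e-1\ge5$. But $LA=2$ would force $AA'=0$, hence $A'=A$, a contradiction.

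Let $C\in|L|$ be integral. Its restriction to the generic fibre is linearly equivalent to twice the origin. So the inversion $\iota$ preserves $C$ and acts non-trivially on it. The curves $S,G,G'$ are disjoint and $\iota$-invariant, and each has odd intersection with $C$. Their pullbacks to the normalisation of $C$ are disjoint invariant divisors of odd degree, so each contains a fixed point. A non-trivial involution of $\PP^1$ has only two fixed points. Hence $C$ is not rational.
\end{proof}

\begin{Remark}
The cone in Theorem A cannot be replaced by the whole ample cone, because $S+dA\in U$ is ample for all $d\ge3$. Nor can $H$ be merely big and nef. On the Kummer surface of an abelian surface, take $H$ big, nef and orthogonal to the sixteen exceptional curves. An integral member of $|nH|$ avoids these curves, so a rational one would lift to the abelian surface, which is impossible.
\end{Remark}

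\end{document}
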